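\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\trans}{^{\mathsf{T}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\parabold}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\bbA}{\mathbf{A}}\newcommand{\bbB}{\mathbf{B}}
\newcommand{\bbC}{\mathbf{C}}\newcommand{\bbD}{\mathbf{D}}
\newcommand{\bbG}{\mathbf{G}}\newcommand{\bbM}{\mathbf{M}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\bbp}{\mathbf{p}}\newcommand{\bbq}{\mathbf{q}}
\newcommand{\bbs}{\mathbf{s}}\newcommand{\bbu}{\mathbf{u}}
\newcommand{\bbv}{\mathbf{v}}\newcommand{\bbx}{\mathbf{x}}
\newcommand{\bby}{\mathbf{y}}\newcommand{\bbz}{\mathbf{z}}
\newcommand{\calD}{\mathcal{D}}\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}\newcommand{\calU}{\mathcal{U}}
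\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Chaos of Learning Beyond Matrix Domination:\\
When Is Almost Every Bimatrix Game Chaotic?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A learning process is Lyapunov chaotic if it amplifies small errors exponentially fast.
Cheung and Tao showed that Multiplicative Weights Update (MWU) with a small step-size is Lyapunov chaotic, away from the boundary of the strategy space, in a family of bimatrix games of positive Lebesgue measure.
Can positive measure be improved to full measure?

We answer this for every size of game: almost every $n_1\times n_2$ game is chaotic if and only if $n_1\neq n_2$ or $n_1=n_2=2$.
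For the positive direction we give two criteria. The first needs volume expansion only on average, and contains both conditions of Cheung and Tao.
The second applies when the coordination part of the game is large, even if volume contracts, and gives an exponent linear in the step-size rather than quadratic.
For the negative direction we construct, for every $n\ge3$, a set of $n\times n$ games of positive measure in which, for all small step-sizes, an open set of trajectories stays fully mixed forever and amplifies errors at a rate below any power of the step-size.
\end{abstract}

\section{Introduction}

When two learning algorithms play a game against each other, we would like a small error in the starting point to have a small effect on later play.
For Multiplicative Weights Update (MWU), this is known to fail in several families of games.
This paper asks how common the failure is. Proofs omitted from the main text are given in the appendix.

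\parabold{Chaos.}
We use the notion of \emph{Lyapunov chaos} from~\cite{CP2019,CP2020,CT2021}: a small ball of starting points is stretched exponentially for as long as it stays in a given region (Definition~\ref{def:chaos}).
The region is $S^\delta$, where every strategy has probability at least $\delta$.
We call a game \emph{chaotic} if MWU has this property for every $\delta$, once the step-size $\ep$ is small enough.
Cheung and Piliouras~\cite{CP2019} showed that one step of MWU multiplies volume in the cumulative payoff space by $1+C\ep^2+O(\ep^3)$, for an explicit function $C$.
In non-trivial zero-sum games $C$ is positive, and chaos follows.

\parabold{Game Decomposition.}
Cheung and Tao~\cite{CT2021} split a bimatrix game into a zero-sum part and a coordination part, and showed that $C$ splits accordingly.
They gave two conditions under which the zero-sum part prevails, one by \emph{matrix domination} and one by a linear program.
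Each implies $\inf_{S^\delta}C>0$, and hence chaos in $S^\delta$ with an exponent of order $\ep^2$.
These games have positive measure. However, negating one player's payoffs negates $C$.
So if payoffs are independent standard Gaussians, no condition that forces $C>0$ can hold with probability above $1/2$.

\parabold{Our Contributions.}
The strongest version of the theorem of Cheung and Tao would need no condition other than genericity.
\begin{center}
\emph{Is almost every bimatrix game chaotic?}
\end{center}
We prove that the answer is yes for $2\times2$ games and for all non-square sizes, and no for $n\times n$ games with any $n\ge3$ (Theorem~\ref{thm:main}).
In the latter case a Gaussian game is still chaotic with probability at least $1-4^{1-n}$.

\smallskip
\noindent\emph{Chaotic games.} We use two tools.

\textendash\ The first is averaging. It suffices that $C$ has positive mean under each invariant measure of the replicator dynamics in the region (Theorem~\ref{thm:average}).
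This contains both conditions of~\cite{CT2021}.
It also covers all games without a fully mixed equilibrium, which include almost all non-square games.
In those games every trajectory leaves $S^\delta$ within $O(1/\ep)$ steps, so chaos there, whether proved here or by~\cite{CT2021}, concerns only a transient.

\textendash\ The second is an invariant cone. It gives chaos when the \emph{coordination} part is sufficiently large (Theorem~\ref{thm:cone}), for instance in every non-trivial potential game, where volume contracts.
These games can have trajectories that stay in $S^\delta$ forever. The exponent has the optimal order $\ep$.

\smallskip
\noindent\emph{Non-chaotic games.}
Our most substantial result is Theorem~\ref{thm:nonchaos}. For each $n\ge3$, it gives a set of $n\times n$ games of positive measure in which MWU, with any small step-size, has an open invariant set inside a fixed $S^\delta$.
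On this set even infinitesimal errors grow at a rate below any power of $\ep$, so the failure of chaos is not an artifact of the definition.
We give no lower bound on the measure of these games, and we do not know whether they contain an open set.

\parabold{Further Related Work.}
Volume preservation by the bimatrix replicator dynamics is classical, as is the link between interior trajectories and fully mixed equilibria~\cite{EA1983,HS1998}.
Hofbauer~\cite{H1996} studied how far these dynamics are from being Hamiltonian; our examples exploit a small failure of that property.
In zero-sum games with a fully mixed equilibrium, MWU drifts to the boundary~\cite{BP2018}.
With large step-sizes, MWU in congestion games has both stable cycles and Li--Yorke chaos~\cite{PPP2017,BCFMP2026}.
In our results the game is fixed and the step-size is arbitrarily small.
Bailey~\cite{B2021} noted that trajectories of alternating gradient descent can separate in a coordination game although volume is preserved.

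Several of our techniques are standard in dynamical systems.
Cones defined by quadratic forms appear in~\cite{L1980}, and modified equations for Euler's method in~\cite[Chapter IX]{HLW2006}.
The persistence of invariant tori of volume-preserving flows belongs to KAM theory~\cite{M1967,BHS1996}.
We prove the version we need, following the scheme in P\"oschel's lecture~\cite{P2001}.

\section{Preliminary}

\parabold{Bimatrix Games.}
A game is a pair $(\bbA,\bbB)$ of $n_1\times n_2$ matrices, with $n_1,n_2\ge2$.
Its zero-sum and coordination parts are $\bbZ=\frac12(\bbA-\bbB)$ and $\bbC=\frac12(\bbA+\bbB)$.
Let $\Pi$ be the orthogonal projection onto vectors with zero sum, in any dimension, and write $\tilde\bbA=\Pi\bbA\Pi$.
Thus $\tilde\bbA=0$ exactly when $A_{jk}=u_j+v_k$, that is, when $\bbA$ is \emph{trivial} in the sense of~\cite{CT2021}.
We write $\|\cdot\|$ for the Euclidean and operator norms.

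\parabold{MWU in Games.}
The state is a pair of cumulative payoff vectors $(\bbp,\bbq)$.
The mixed strategies are $x_j(\bbp)=e^{p_j}/\sum_ie^{p_i}$ and $y_k(\bbq)=e^{q_k}/\sum_ie^{q_i}$, and the update is
\[
(\bbp,\bbq)\mapsto(\bbp+\ep\bbA\bby,\ \bbq+\ep\bbB\trans\bbx).
\]
Let $\Phi(t,\cdot)$ be its $t$-th iterate. The strategies depend only on $(\Pi\bbp,\Pi\bbq)$, which lies in the \emph{reduced space}, of dimension $d=n_1+n_2-2$. There MWU is the map
\[
T=\mathrm{id}+\ep X,\qquad X(\bbp,\bbq)=(\Pi\bbA\bby(\bbq),\ \Pi\bbB\trans\bbx(\bbp)).
\]
The flow of $X$ is the \emph{replicator dynamics} (RD). Each player's velocity depends only on the other player's state, so $\dv X=0$.

Let $S^\delta$ be the set of states at which all $x_j,y_k\ge\delta$, where $0<\delta\le\frac12$.
Its projection $K^\delta$ to the reduced space is compact. It is also convex, since $\log x_j$ and $\log y_k$ are concave.

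\parabold{Lyapunov Chaos and Volume Analysis.}
Let $B(\bbs,r)$ be the open ball with center $\bbs$ and radius $r$. The first part of the next definition is from~\cite{CT2021}.

\begin{definition}\label{def:chaos}
MWU is \emph{Lyapunov chaotic} in $S$ with exponent $\gamma>0$ if there is $\lambda>0$ such that
\[
\sup_{\bbs'\in B(\bbs,r)}\|\Phi(t,\bbs')-\Phi(t,\bbs)\|\ \ge\ \lambda r\exp(\gamma t)
\]
for all $\bbs\in S$, all sufficiently small $r>0$, and all $t$ such that $\Phi(\tau,B(\bbs,r))\subset S$ for $0\le\tau\le t$.
A game is \emph{chaotic} if, for every $\delta$, MWU is Lyapunov chaotic in $S^\delta$ for all sufficiently small $\ep$.
\end{definition}

The function $C$ of~\cite{CP2019,CT2021} is $C=-\frac12\tr((DX)^2)$. This formula is the same in all affine coordinates. As $\tr DX=0$,
\begin{equation}\label{eq:det}
\log\det DT=\ep^2C+O(\ep^3).
\end{equation}

\section{Chaotic Bimatrix Games}\label{sec:chaotic}

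We first present the two tools, and then derive the criteria for chaos and the main theorem.

\subsection{Tools for Proving Chaos}

\parabold{First Tool: Average Volume Change.}
Let $c(\delta)$ be the infimum of $\int C\,d\mu$ over all RD-invariant probability measures $\mu$ supported in $K^\delta$.
If there is no such measure, put $c(\delta)=+\infty$.

\begin{lemma}\label{lem:average}
Let $c<c(\delta)$. For small $\ep$, whenever $\bbs,T\bbs,\dots,T^t\bbs\in K^\delta$, we have
$\log\det DT^t(\bbs)\ge c\ep^2t-O(\ep)$, uniformly in $\bbs$ and $t$.
\end{lemma}

\parabold{Second Tool: Invariant Cone.}
Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\tilde\bbC$. Suppose that for some $\ell$,
\begin{equation}\label{eq:gap}
\sigma_\ell>0\qquad\text{and}\qquad \sigma_{\ell+1}+\|\tilde\bbZ\|\le\frac{\delta^2}{40}\,\sigma_\ell.
\end{equation}
Let $\bbM$ be the rank-$\ell$ truncation of the singular value decomposition of $\tilde\bbC$, and $\bbM^+$ its pseudo-inverse.
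Split a reduced vector $\bbz=(\bbu,\bbv)$ as $\bbz_1+\bbz_0$, where $\bbz_1=(\bbM\bbM^+\bbu,\ \bbM^+\bbM\bbv)$, and put
\[
\mathcal Q(\bbz)=\bbv\trans\bbM^+\bbu-\frac{8}{\delta^2\sigma_\ell}\|\bbz_0\|^2.
\]

\begin{lemma}\label{lem:cone}
Assume~\eqref{eq:gap} and let $\ep$ be small. If $\bbs,\bbs'\in K^\delta$ and $\mathcal Q(\bbs'-\bbs)>0$, then
$\mathcal Q(T\bbs'-T\bbs)\ge(1+\delta\sigma_\ell\ep)\,\mathcal Q(\bbs'-\bbs)$.
\end{lemma}

\subsection{Results on Chaotic Games}

\subsubsection{First Criterion: Expansion on Average}

\begin{theorem}\label{thm:average}
If $0<c<c(\delta)$, then for small $\ep$, MWU is Lyapunov chaotic in $S^\delta$ with $\lambda=\frac12$ and exponent $c\ep^2/d$.
If the game has no Nash equilibrium with all probabilities at least $\delta$, this holds for every $c>0$.
\end{theorem}

Since $c(\delta)\ge\inf_{S^\delta}C$, the theorem covers both families of~\cite{CT2021}.

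\subsubsection{Second Criterion: Large Coordination Part}

\begin{theorem}\label{thm:cone}
If~\eqref{eq:gap} holds, then for small $\ep$, MWU is Lyapunov chaotic in $S^\delta$ with $\lambda=\frac12$ and exponent $\delta\sigma_\ell\ep/3$.
If instead~\eqref{eq:gap} holds for the game $(\bbA,w\bbB)$ with some $w>0$, then MWU in $(\bbA,\bbB)$ is Lyapunov chaotic in $S^\delta$ with exponent $\delta\sigma_\ell\ep/(3\sqrt w)$.
\end{theorem}

A potential game has $\tilde\bbZ=0$. Unless $\tilde\bbC=0$, it satisfies~\eqref{eq:gap} for every $\delta$, with $\ell$ the rank of $\tilde\bbC$.
For example, $\bbA=\bbB=\mathbf I$ gives the exponent $\delta\ep/3$, although $C<0$ everywhere.
The update is $(1+O(\ep))$-Lipschitz, so the order $\ep$ cannot be improved when some trajectory stays in the interior of $S^\delta$.

\subsubsection{Almost All Games}

\begin{theorem}\label{thm:main}
Lebesgue-almost every $n_1\times n_2$ game is chaotic if and only if $n_1\ne n_2$ or $n_1=n_2=2$.
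An $n\times n$ game with independent standard Gaussian payoffs is chaotic with probability at least $1-4^{1-n}$.
\end{theorem}

The ``only if'' part is the subject of the next section.

\section{Non-Chaotic Square Games}

\begin{theorem}\label{thm:nonchaos}
For each $n\ge3$ there are $\delta>0$ and a compact set $\calN$ of $n\times n$ games, of positive Lebesgue measure, with the following property.
For every game in $\calN$ and every $N$ there is a constant $\Lambda$ such that, for all sufficiently small $\ep$, some non-empty open set $U\subset K^\delta$ satisfies $T(U)\subset U$ and
\begin{equation}\label{eq:stable}
\|DT^t(\bbs)\|\le\Lambda\exp(\ep^Nt)\qquad\text{for all }\bbs\in U,\ t\ge0.
\end{equation}
In particular, for all small $\ep$, MWU is not Lyapunov chaotic in $S^\delta$.
\end{theorem}

RD preserves volume, so it has no attractor in the reduced space. We look instead for a neutral invariant torus of RD whose neighborhood is contracted by the discretization.

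\parabold{Elliptic Tori.}
For $\alpha\in\rr^m$, let $N_\alpha$ be the following vector field on $\TT^{m-1}\times\mathbb C$, where $\TT=\rr/2\pi\mathbb Z$:
\[
\dot\theta=(\alpha_1,\dots,\alpha_{m-1}),\qquad\dot\zeta=\ii\alpha_m\zeta.
\]
We call $\omega\in\rr^m$ \emph{Diophantine} if $|l\cdot\omega|\ge\gamma|l|^{-m}$ for some $\gamma>0$ and all non-zero $l\in\mathbb Z^m$, where $|l|=\sum|l_i|$.

\begin{definition}
An \emph{elliptic torus} of a vector field in dimension $m+1$ is a torus $\{\zeta=0\}$, where $(\theta,\zeta)$ are real-analytic coordinates on a neighborhood of it, with constant Jacobian determinant, in which the field is $N_\omega+R$ with $\omega$ Diophantine, $R^\theta=O(|\zeta|)$ and $R^\zeta=O(|\zeta|^2)$.
\end{definition}

\begin{proposition}\label{pr:trap}
Suppose that RD has an elliptic torus on which $C$ has negative mean with respect to $d\theta$.
Then for every $N$ there is $\Lambda$ such that, for small $\ep$, there is a non-empty open set $U$ within distance $O(\ep)$ of the torus which satisfies $T(U)\subset U$ and~\eqref{eq:stable}.
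\end{proposition}

\begin{proposition}\label{pr:exist}
For each $n\ge3$ there is a compact set of $n\times n$ games, of positive measure, in which RD has an elliptic torus on which $C$ has negative mean.
These tori lie in a common bounded set.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:nonchaos}]
Choose $\delta$ so that all these tori lie in $K^{2\delta}$, and apply Proposition~\ref{pr:trap}.
A ball whose projection lies in $U$ stays in $S^\delta$ forever.
Payoffs are bounded, so its diameter grows at most linearly in $t$. This violates Definition~\ref{def:chaos}.
\end{proof}

\parabold{Outline of the Construction.}
Each player has two common strategies and $n-2$ rare ones.
The common strategies form a fast oscillator, along whose orbits $C$ has negative mean.
The rare strategies form $n-2$ slower oscillators.
We couple the oscillators so that their amplitudes also oscillate, on still slower time scales.
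Averaging out one rotation at a time finally leaves a center in the plane (Appendix~\ref{app:construct}).
A KAM argument then restores the rotations one at a time (Appendix~\ref{app:kam}).

\appendix

\section{Proofs in Section~\ref{sec:chaotic}}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Fix $c'$ with $c<c'<c(\delta)$. There is $\tau>0$ such that $C$ has mean above $c'$ on every RD segment of duration $\tau$ in $K^\delta$.
Otherwise the empirical measures of longer and longer segments would accumulate on an invariant measure with $\int C\le c'$.

For small $\ep$, the mean of $C$ also exceeds $c'$ on any $\lceil\tau/\ep\rceil$ consecutive iterates of $T$ in $K^\delta$.
Indeed, $T$ is Euler's method for $X$, so counterexamples with $\ep\to0$ would have a subsequence converging to an RD segment in $K^\delta$ with mean at most $c'$.
Cutting a trajectory into such blocks gives $\sum_{i<t}C(T^i\bbs)\ge c't-O(1/\ep)$. Now use~\eqref{eq:det}.
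\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
The derivative of $\bbx(\bbp)$ is the symmetric matrix of the form $\bbu\mapsto\min_a\sum_jx_j(u_j-a)^2$.
On $K^\delta$, and for $\bbu$ with zero sum, this form lies between $\delta\|\bbu\|^2$ and $\|\bbu\|^2$.
Let $\bbz=\bbs'-\bbs=(\bbu,\bbv)$. Integrating along the segment from $\bbs$ to $\bbs'$ gives $T\bbs'-T\bbs=\bbz+\ep\dot\bbz$, where
\[
\dot\bbz=(\tilde\bbA\bbD_2\bbv,\ \tilde\bbB\trans\bbD_1\bbu),\qquad\delta\Pi\preceq\bbD_1,\bbD_2\preceq\Pi.
\]
Put $\sigma=\sigma_\ell$ and $\eta=\delta^2/40$. By~\eqref{eq:gap}, both $\tilde\bbA$ and $\tilde\bbB$ are within $\eta\sigma$ of $\bbM$. Hence $\|\dot\bbz_0\|\le\eta\sigma\|\bbz\|$.

Since $\bbv\trans\bbM^+\bbu\le\|\bbz_1\|^2/(2\sigma)$, the assumption $\mathcal Q(\bbz)>0$ gives $\|\bbz_0\|\le\frac\delta4\|\bbz_1\|$, and so $\|\bbz\|\le1.01\|\bbz_1\|$.
With $\bbz_1=(\bbu_1,\bbv_1)$, we get
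\begin{align*}
D\mathcal Q(\bbz)\dot\bbz&\ge\bbv_1\trans\bbD_2\bbv+\bbu_1\trans\bbD_1\bbu-\eta\|\bbz_1\|\|\bbz\|-\frac{16\eta}{\delta^2}\|\bbz_0\|\|\bbz\|\\
&\ge\Big(\delta-\frac\delta4-1.01\Big(\frac\delta{80}+\frac\delta{10}\Big)\Big)\|\bbz_1\|^2\ \ge\ 0.6\,\delta\|\bbz_1\|^2.
\end{align*}
The second-order term is $\ep^2\mathcal Q(\dot\bbz)=O(\ep^2\|\bbz_1\|^2)$.
So for small $\ep$, $\mathcal Q$ increases by at least $\frac12\delta\ep\|\bbz_1\|^2\ge\delta\sigma\ep\,\mathcal Q(\bbz)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Projection to the reduced space does not increase distances, and it maps a ball onto a ball of the same radius. So it suffices to consider $T$.
As $X$ is Lipschitz, $T$ is injective for small $\ep$.
By Lemma~\ref{lem:average}, $T^t$ multiplies the volume of the ball by at least $\exp(c\ep^2t-O(\ep))$.
The image therefore fits in no ball of radius less than $\frac12r\exp(c\ep^2t/d)$.

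An invariant measure $\mu$ in $K^\delta$ has $\int X\,d\mu=0$.
So the means $\bar\bbx,\bar\bby$ satisfy $\Pi\bbA\bar\bby=0$ and $\Pi\bbB\trans\bar\bbx=0$, and form a Nash equilibrium with all probabilities at least $\delta$.
If there is no such equilibrium, then $c(\delta)=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Take the initial difference $\bbz^0$ of length $r/2$, proportional to the pair of $\ell$-th unit singular vectors of $\tilde\bbC$.
Then $2\sigma_\ell\mathcal Q(\bbz^0)=r^2/4$. While both trajectories stay in $S^\delta$, Lemma~\ref{lem:cone} gives
\[
\|\bbz^t\|^2\ge2\sigma_\ell\mathcal Q(\bbz^t)\ge\tfrac14r^2(1+\delta\sigma_\ell\ep)^t.
\]
For the second claim, $(\bbu,\sqrt w\,\bbv)$ obeys the linear recurrence in the proof of Lemma~\ref{lem:cone} for the game $(\bbA,w\bbB)$ and the step-size $\ep/\sqrt w$. The same argument applies, with a different $\lambda$.
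\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:average}, a game is chaotic unless the kernels of $\Pi\bbA$ and $\Pi\bbB\trans$ both contain positive vectors.
If $n_1\ne n_2$, one of these kernels is zero for almost every game.
In a Gaussian $n\times n$ game, the kernels are independent random lines, whose laws are invariant under sign changes of the coordinates.
So each contains a positive vector with probability at most $2^{1-n}$.

In almost every $2\times2$ game, $\tilde\bbA=w\tilde\bbB\ne0$ for some $w\ne0$.
If $w>0$, Theorem~\ref{thm:cone} applies for all $\delta$.
If $w<0$, then $C=-w\tr(\tilde\bbB\,D\bby\,\tilde\bbB\trans D\bbx)>0$ everywhere, and Theorem~\ref{thm:average} applies.
The remaining sizes are settled by Theorem~\ref{thm:nonchaos}.
\end{proof}

\section{MWU Near an Elliptic Torus}

\begin{proof}[Proof of Proposition~\ref{pr:trap}]
Let $\bar C<0$ be the mean of $C$, and fix an integer $k>\max(N,2)$.
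By matching Taylor coefficients in $\ep$, we find an analytic field $X_\ep=X+\ep X_1+\dots+\ep^kX_k$ whose time-$\ep$ map is $T+O(\ep^{k+2})$ in $C^1$ near the torus.
The first coefficient is $X_1=-\frac12(DX)X$. As $\dv X=0$, we have $\dv X_1=C$.

Pass to the coordinates $(\theta,\zeta)$. Since $\omega$ is Diophantine, Fourier series give an analytic solution $\zeta_*(\theta)$ of
\[
\textstyle\sum_{j<m}\omega_j\partial_{\theta_j}\zeta_*-\ii\omega_m\zeta_*=X_1^\zeta(\theta,0).
\]
Substitute $\zeta=\ep(\zeta_*(\theta)+\eta)$ with $|\eta|<3$. The field becomes $N_\omega+\ep Y_1+\cdots$, and is analytic in $\ep$ at $0$.
The $\theta$-components of $Y_1$ have degree at most one in $(\eta,\bar\eta)$, and its $\eta$-component has degree at most two.
The substitution has constant Jacobian, so $\dv Y_1$ is the restriction of $C$ to the torus.
Thus the mean of $Y_1$ over translations of $\theta$ and rotations of $\eta$ is $N_\beta+\frac12\bar C\,\eta\partial_\eta$ for some $\beta\in\rr^m$.

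If an analytic field $Y$ has zero mean, then $[N_\omega,W]=Y$ has an analytic solution, again by Fourier series.
Conjugating by time-one maps of such fields $\ep^jW_j$, for $j=1,\dots,k$, brings $X_\ep$ to the form
\begin{equation}\label{eq:nf}
N_{\omega+\ep\beta}+\tfrac12\ep\bar C\,\eta\partial_\eta+\ep^2Y(\eta,\ep)
\end{equation}
up to $O(\ep^{k+1})$, where $Y$ does not depend on $\theta$.
The scaling of $\zeta$ costs one power of $\ep$. So in these coordinates $T$ is the time-$\ep$ map of~\eqref{eq:nf} plus $O(\ep^{k+1})$ in $C^1$.

Along~\eqref{eq:nf} we have $\frac{d}{dt}|\eta|\le\frac12\ep\bar C|\eta|+O(\ep^2)$. Hence $T$ maps $U=\{|\eta|<1\}$ into itself for small $\ep$.
A tangent vector $(\theta',\eta')$ transported by~\eqref{eq:nf} satisfies
\[
\tfrac{d}{dt}|\eta'|\le-c_1\ep|\eta'|,\qquad\tfrac{d}{dt}|\theta'|\le c_2\ep^2|\eta'|
\]
for constants $c_1,c_2>0$. So the norm $|\theta'|+(c_2/c_1)\ep|\eta'|$ does not increase, and $DT$ increases it by a factor of at most $1+O(\ep^k)\le\exp(\ep^N)$.
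Finally, the linear map from $(\theta',\ep\eta')$ to the tangent vector in the original coordinates $(\theta,\zeta)$ is a bounded unipotent triangular matrix plus $O(\ep)$.
So our norm is equivalent to the Euclidean one uniformly in $\ep$, and~\eqref{eq:stable} follows.
\end{proof}

\section{Elliptic Tori from Averaging}\label{app:kam}

In this appendix all vector fields are divergence-free, and real-analytic in the state and the parameters.
We define a property of families of fields which yields elliptic tori, survives small perturbations, and passes from an averaged system to the original one.

\subsection{A KAM Iteration}

Write $\zeta=\zeta_1+\ii\zeta_2$, let $\theta,\zeta_1,\zeta_2$ become complex, and set
$\calD(\rho)=\{|\mathrm{Im}\,\theta|<\rho,\ |\zeta_1\pm\ii\zeta_2|<1\}$.
Angles and frequencies are measured in the maximum norm.
Given $\omega_0\in\rr^m$ and $0<\rho\le\frac12$, let
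\[
\calF=\{\omega\in\rr^m:\ |\omega-\omega_0|\le\rho/2,\ \ |l\cdot\omega|\ge\gamma|l|^{-m}\text{ for all }l\ne0\}.
\]
The second condition removes measure $O(\gamma\rho^{m-1}\sum_l|l|^{-m-1})$.
We take $\gamma$ to be a small multiple of $\rho$, with a factor depending only on $m$, so that the compact set $\calF$ has positive measure.
For an exponent $q$ and $i\ge0$, put
\[
e_i=\rho^{q(4/3)^i},\quad s_i=(e_i/e_0)^{3/2},\quad\sigma_i=\frac{\rho}{12\cdot2^i},\quad K_i=\frac2{\sigma_i}\log\frac1{e_i},\quad h_i=\frac{\gamma}{2K_i^{m+1}}.
\]
Let $\calF_i$ be the complex $h_i$-neighborhood of $\calF$. Then $h_{i+1}/h_i=(3/8)^{m+1}<1/4$, and
\begin{equation}\label{eq:divisor}
|l\cdot\alpha|\ge\tfrac12\gamma|l|^{-m}\qquad(\alpha\in\calF_i,\ 0<|l|\le K_i).
\end{equation}

\begin{lemma}\label{lem:kam}
There is $q=q_m$ for which the following holds.
Let $R_\alpha$ be holomorphic and bounded by $e_0$ on $\calD(\rho)\times\{|\alpha-\omega_0|<\rho\}$, and put $Y_\alpha=N_\alpha+R_\alpha$.
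Then there are real holomorphic maps $\varphi_i(\alpha)$ and $\Theta_i(\theta,\zeta;\alpha)$ on $\calD(\rho/2)\times\calF_i$, with first derivatives bounded uniformly in $i$, such that:
\begin{enumerate}
\item[(a)] $\Theta_i$ is a volume-preserving change of coordinates, and the pull-back of $Y_{\varphi_i(\alpha)}$ by $\Theta_i(\theta,s_i\zeta;\alpha)$ is within $e_i$ of $N_\alpha$.
\item[(b)] For $\alpha\in\calF$ both sequences converge uniformly. The limit $\varphi$ is bi-Lipschitz on $\calF$, and $Y_{\varphi(\omega)}$ has an elliptic torus for each $\omega\in\calF$.
\end{enumerate}
If $R$ depends holomorphically on further parameters, with the same bound, then so do these maps.
\end{lemma}

\begin{proof}
Implicit constants depend only on $m$. Let $\Lambda_i$ be a large constant times $\gamma^{-1}\sigma_i^{-3m-1}$.
If $q$ is large, then $\Lambda_i\le e_i^{-1/6}$ and $h_i\ge e_i^{1/2}$ for all $i$ and all $\rho\le\frac12$.

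\emph{One step.} Suppose that the field is $N_\alpha+R$ with $|R|\le e_i$ on $\calD(\rho_i)\times\calF_i$, where $\rho_i=\rho-3\sum_{j<i}\sigma_j>\rho/2$.
The \emph{jet} of $R$ is
\[
R^*=\big(R^\theta(\theta,0),\ R^\zeta(\theta,0)+D_\zeta R^\zeta(\theta,0)\zeta\big).
\]
Its divergence is $(\dv R)(\theta,0)=0$.
Expand it into Fourier modes $R_l$, $l\in\mathbb Z^m$, for translations of $\theta$ and rotations of $\zeta$, so that $[N_\alpha,R_l]=\ii(l\cdot\alpha)R_l$.
Only $|l_m|\le2$ occurs. Each mode is divergence-free and is $O(e_i\exp(-|l|\sigma_i))$ on $\calD(\rho_i-\sigma_i)$.
In particular the zero mode has no radial part, so it equals $N_{\beta(\alpha)}$ with $\beta=O(e_i)$. Put
\[
W=\sum_{0<|l|\le K_i}\frac{R_l}{\ii\,l\cdot\alpha}.
\]
By~\eqref{eq:divisor}, $W=O(\gamma^{-1}\sigma_i^{-2m}e_i)$. Its flow $\psi_t$ preserves volume, and
\[
\psi_1^*(N_\alpha+R)=N_{\alpha+\beta}+(R-R^*)+\sum_{|l|>K_i}R_l+\int_0^1\psi_t^*\big[W,\ R+(1-t)[W,N_\alpha]\big]\,dt.
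\]
By the choice of $K_i$ and Cauchy's estimates, the last two terms are $O(\gamma^{-1}\sigma_i^{-3m-1}e_i^2)$ for $|\mathrm{Im}\,\theta|<\rho_{i+1}$ and $|\zeta_1\pm\ii\zeta_2|<\frac14$.
Now replace $\zeta$ by $\sqrt{e_i}\,\zeta$. This multiplies these two terms by at most $e_i^{-1/2}$, and makes $R-R^*$ of size $O(e_i^{3/2})$.
The new remainder is at most $\Lambda_ie_i^{3/2}\le e_{i+1}$.

Take $\alpha+\beta(\alpha)$ as the new parameter.
By the contraction principle and Cauchy's estimates, this change has an inverse on $\calF_{i+1}$, with values within $h_i/2$ of $\calF$.
The inverse differs from the identity by a map of size $O(e_i)$ and Lipschitz constant $O(e_i/h_i)$.

\emph{Convergence.} Let $\varphi_i$ be the composition of the first $i$ inverses.
As $\sum e_i/h_i$ is small, $\varphi_i$ converges on $\calF$ to a bi-Lipschitz map.
Note that $s_i=\prod_{j<i}\sqrt{e_j}$. Moving all scalings to the right writes the total change of coordinates as $\Theta_i(\theta,s_i\zeta)$, where the $j$-th factor of $\Theta_i$ is the $j$-th map $\psi_1$ conjugated by the scaling $s_j$.
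The $\theta$-component of $\psi_1$ is independent of $\zeta$, and its $\zeta$-component is affine in $\zeta$.
So conjugation only multiplies the constant term of the latter by $s_j\le1$.
Hence the $j$-th factor is within $O(e_j^{1/3})$ of the identity, together with its first derivatives in all variables.
This gives the derivative bounds and the convergence of $\Theta_i$.

The jet of $\Theta_i^*Y_{\varphi_i(\omega)}-N_\omega$ is $O(e_i)$, so it vanishes in the limit. This gives the elliptic torus.
Every operation above is holomorphic in any further parameters.
\end{proof}

\subsection{Elliptic Families}

\begin{definition}
A family $X_\pi$ of fields in dimension $m+1$ is \emph{elliptic} if it has a \emph{chart} of some radius $\rho\le\frac12$. A chart consists of $\omega_0\in\rr^m$ and of the following data, depending analytically on real $\alpha$ with $|\alpha-\omega_0|<\rho$:
a parameter $\pi(\alpha)$, a number $\tau(\alpha)>0$, and an analytic embedding $\Psi_\alpha$ of $\TT^{m-1}\times\{|\zeta|<1\}$ with constant non-zero Jacobian determinant. We require that
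\[
\Psi_\alpha^*\big(\tau(\alpha)X_{\pi(\alpha)}\big)=N_\alpha+R_\alpha,
\]
where $R$ extends holomorphically to $\calD(\rho)\times\{|\alpha-\omega_0|<\rho\}$ with $|R|\le\rho^{q_m}$.
\end{definition}

For example, a planar Hamiltonian field is elliptic if its Hamiltonian has a non-degenerate extremum.
To see this, put the linear part in rotation form, vary the frequency with $\tau$, and magnify a small neighborhood of the extremum.

\begin{lemma}\label{lem:open}
For an elliptic family there is a compact set $\mathcal K$ of states and parameters with the following property.
Given any complex neighborhood of $\mathcal K$, there is a chart whose maps extend holomorphically with values in that neighborhood, and which is also a chart for every family that is uniformly close enough on that neighborhood.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:kam} and fix $\omega\in\calF$. Let $\mathcal K$ be the resulting torus together with its parameter.
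Step $i$ gives a chart of radius $h_i$ around $\omega$, with remainder at most $e_i$.
As $i\to\infty$, its complex image shrinks to $\mathcal K$, and $e_i/h_i^{q_m}\to0$. Fix a large $i$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $X_{\pi,\mu}=\Omega(w,\pi)\partial_\phi+\mu Z(\phi,w,\pi,\mu)$, where $\phi\in\TT$, $\Omega\ne0$, and $Z$ is analytic at $\mu=0$.
Let $\bar Z_\pi(w)$ be the $\phi$-average of the $w$-components of $Z$ at $\mu=0$.
If the family $\bar Z_\pi$ is elliptic, then for every small $\mu_0>0$ so is the family $X_{\pi,\mu}$ with $0<\mu<\mu_0$.
\end{lemma}

\begin{proof}
Let $w$ have dimension $m+1$, and put $k=2q_{m+1}+2$. We work near $\TT\times\mathcal K$, with $\mathcal K$ from Lemma~\ref{lem:open}.

If a divergence-free field $Y$ has zero $\phi$-mean, then $[\Omega\partial_\phi,W]=Y$ has a solution with zero mean: integrate in $\phi$, first for $W^w$ and then for $W^\phi$.
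Taking divergences gives $\Omega\,\partial_\phi\dv W=0$, so $\dv W=0$.
We use time-one maps of such fields to remove the dependence on $\phi$, order by order in $\mu$. After finitely many steps,
\[
\mu^{-1}X=\mu^{-1}\tilde\Omega(w,\pi,\mu)\,\partial_\phi+\tilde Z(w,\pi,\mu)+O(\mu^{3k})
\]
on a fixed complex neighborhood. Here $\tilde\Omega=\Omega+O(\mu)$, and $\tilde Z=\bar Z+O(\mu)$ is a divergence-free field in $w$.

By Lemma~\ref{lem:open}, one chart, of radius $\rho$ say, serves for $\tilde Z$ for all small complex $\mu$.
Apply Lemma~\ref{lem:kam} with $\mu$ as a further parameter, and fix $\omega\in\calF$.
For a small $\bar\mu>0$, take the first $i$ with $e_i\le\bar\mu^k$.
Then $\bar\mu^{2k}\le s_i\le\bar\mu^k$, and $1/h_i$ is at most a power of $\log(1/\bar\mu)$.
For $\bar\mu/2<|\mu|<2\bar\mu$, the field $\tau\mu^{-1}X$ in the coordinates of step $i$ is
\[
(\dot\theta,\dot\zeta)=N_\alpha+O(\bar\mu^k),\qquad\dot\phi=\mu^{-1}\Omega_i(\theta,\alpha,\mu)+O(\bar\mu^{k-1}).
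\]
Here $\Omega_i$ is $\tau\tilde\Omega$ restricted to $\zeta=0$. It is bounded, uniformly in $i$, for $|\mathrm{Im}\,\theta|<\rho/2$, $\alpha\in\calF_i$ and $\mu$ in a fixed disc.
Its $\theta$-mean $\bar\Omega_i$ is bounded away from zero at $(\omega,0)$.

By~\eqref{eq:divisor}, there is a function $\vartheta$, uniformly bounded for $|\mathrm{Im}\,\theta|<\rho/4$, such that $\sum_{j<m}\alpha_j\partial_{\theta_j}\vartheta$ is the sum of the modes $0<|l|\le K_i$ of $\Omega_i$.
The higher modes sum to $O(e_i)$ there. So the substitution $\phi=\theta_0+\vartheta/\mu$ gives
\[
\dot\theta_0=\bar\Omega_i(\alpha,\mu)/\mu+O(\bar\mu^{k-1}).
\]
For $(\alpha_0,\alpha)$ within $\bar\mu^2$ of $(\bar\Omega_i(\omega,0)/\bar\mu,\ \omega)$, solve $\mu=\bar\Omega_i(\alpha,\mu)/\alpha_0$ by the contraction principle.
The solution is holomorphic and equals $\bar\mu(1+o(1))$.
If also $|\mathrm{Im}\,\theta|<\bar\mu^2$, then $\vartheta/\mu=\alpha_0\vartheta/\bar\Omega_i$ has imaginary part $O(\bar\mu/h_i)=o(1)$ by Cauchy's estimates.
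So $\phi$ stays in the complex neighborhood where our bounds hold.

We now have the field $N_{(\alpha_0,\alpha)}+O(\bar\mu^{k-1})$ on a domain of radius $\bar\mu^2$.
Since $k-1>2q_{m+1}$, this is a chart when $\bar\mu$ is small.
\end{proof}

\subsection{Averaging over a Plane}

We apply Lemma~\ref{lem:lift} when the unperturbed field is Hamiltonian in a planar variable $\xi$, with Hamiltonian $H(\xi,z)$, and the other variables $z$ are frozen.
Consider a family of regular closed orbits bounding discs $D(v,z)$ of area $v$.
The area and the normalized time along the orbit are analytic coordinates with constant Jacobian, in which the field is $\Omega\partial_\phi$.
The time average of a function $h$ is $\avg h=\partial_v\int_Dh\,d\xi$.

If the perturbation $Z$ is divergence-free on the discs, its average is
\begin{equation}\label{eq:avg}
\dot z=\partial_vI,\qquad\dot v=-\dv_zI,\qquad\text{where }I(v,z)=\int_{D(v,z)}Z^z\,d\xi.
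\end{equation}
Indeed, the divergence theorem gives $\avg{Z^\xi\cdot\nabla_\xi v}=-\int_D\dv_zZ^z$, while differentiating the integral gives $\dv_zI=\int_D\dv_zZ^z-\avg{Z^z\cdot\nabla_zv}$.
Also, if $h$ does not depend on $z$ and $\mathsf T$ is the period, then at fixed $v$,
\begin{equation}\label{eq:cov}
\partial_z\int_Dh\,d\xi=-\mathsf T\Cov(h,\partial_zH),
\end{equation}
where the covariance is taken with respect to time. This holds because the energy at fixed area has derivative $\avg{\partial_zH}$.

Near a non-degenerate extremum of $H$, the analytic Morse lemma gives two more facts.
The average of an analytic function is analytic in $(v,z)$ up to and including $v=0$.
If the function has non-zero gradient at the extremum, then its variance has positive $v$-derivative at $v=0$.

\section{Construction of the Square Games}\label{app:construct}

We prove Proposition~\ref{pr:exist} for $n=k+2$, where $k\ge1$.
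We first show that a model system is elliptic, and then approximate it by games.

\subsection{The Model}

Player 1 has the variables $P,a_1,\dots,a_k$, and Player 2 has $Q,b_1,\dots,b_k$.
The parameters of the family are small numbers $\mu_1,\dots,\mu_{2k}>0$. Put
\[
r_i=\mu_1\cdots\mu_i,\qquad\nu_j=\frac{r_{k+j}}{r_j},\qquad\chi(x)=\frac1{1+e^{-Lx}},\qquad u=\sum_{j=2}^kw_j(e^{b_j}-1).
\]
The model is the following divergence-free system, where $2\le j\le k$:
\begin{equation}\label{eq:model}
\begin{aligned}
\dot P&=-f,&f&=-\Sigma+\chi(Q)\big(\Sigma+1+u-\nu_1\kappa'e^{b_1+\nu_1Q}\big),\\
\dot Q&=g,&g&=-1+\chi(P)\big(2+\kappa e^{a_1-P}\big),\\
\dot a_1&=r_1\big(\chi(Q)(e^{b_1+\nu_1Q}+u)-1\big),\quad&\dot b_1&=r_1\big(c-2\chi(P)e^{a_1-P}\big),\\
\dot a_j&=r_j\,\chi(Q)(e^{b_j}-1),&\dot b_j&=-r_j\,\chi(P)\big(a_j+\nu_j(a_1+\lambda_jP)\big)/\bar\chi.
\end{aligned}
\end{equation}
Here $c=1-\sigma$, $\kappa'=\kappa/2+\kappa^2/4$ and $\bar\chi=1/2-\kappa c/4$.
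We fix the constants in this order: $\sigma>0$ small; $\kappa>0$ small; $(w_2,\lambda_2),\dots,(w_k,\lambda_k)$, with each $w_j$ small; $\Sigma$ large; $L$ large.

There are $2k+2$ variables. We will average $2k$ times, once for each $\mu_i$, and rescale time after each averaging.

\subsection{The Fast Oscillator}

At $\mu_1=0$ only $(P,Q)$ moves. Its Hamiltonian is $V(P)+W(Q)$, where $V=\int_0^Pg$ and $W=\int_0^Qf$.
For large $L$, its level sets at energies $E$ in a given compact subset of $(0,\infty)$ are regular closed curves, in the bounded region we consider.
The averaged family is given by~\eqref{eq:avg}.

We let $L\to\infty$ and then $\Sigma\to\infty$ in this averaged family. Both limits are uniform on complex neighborhoods of compact sets.
To see this, cut the disc along $P=\pm P_0$, for a small $P_0>0$.
On the middle piece, integrate first in $Q$, between the two branches of $W^{-1}(E-V(P))$.
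On each outer piece, integrate first in $P$, up to $V^{-1}(E-W(Q))$.
All variable endpoints stay away from zero. Near them, $\chi$ converges to $0$ or $1$ on complex neighborhoods, and the inverse branches converge holomorphically.
Near zero the paths of integration are real, and bounded convergence applies.
For $L=\infty$, the negative branch of $W^{-1}$ is $h\mapsto-h/\Sigma$, so the second limit is regular.

In the limit, $\chi(Q)=1$, $\chi(P)$ is the indicator $1_+$ of $P>0$, and
\begin{gather*}
D=\{Q\ge0,\ V+W\le E\},\qquad V=|P|+\kappa e^{a_1}(1_+-\varrho),\\
W=(1+u-\nu_1\kappa'e^{b_1})Q+O(\nu_1^2),\qquad\text{where }\varrho=e^{-P}1_+.
\end{gather*}
We expand the limit family in $\nu_1$. At $\nu_1=0$, time averages are uniform in $P$ along the upper boundary of $D$.
Since $g=\dot Q=-1+2\cdot1_++\kappa e^{a_1}\varrho$, we have $\avg g=\avg{Qg}=0$. That is,
\begin{equation}\label{eq:balance}
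2\avg{1_+}=1-\kappa e^{a_1}\avg\varrho,\qquad2\Cov(Q,1_+)=-\kappa e^{a_1}\Cov(Q,\varrho).
\end{equation}
Put $\Gamma=\mathsf T\Cov(Q,\varrho)$, a function of $(v,a_1,u)$. By~\eqref{eq:cov} and~\eqref{eq:balance},
\[
\partial_{a_1}\int_DQ=\kappa e^{a_1}\big(1+\tfrac12\kappa e^{a_1}\big)\Gamma,\qquad\partial_u\int_D\varrho=-\Gamma.
\]
In~\eqref{eq:avg}, the coefficients of $\nu_1$ in $I^{a_1}$ and $I^{b_1}$ are therefore $e^{b_1}\int_DQ$ and $-2\kappa'e^{a_1+b_1}\Gamma$.

Both $\nu_1$ and $r_j/r_1$, for $j\ge2$, are multiples of $\mu_2$. So the limit family is
\begin{equation}\label{eq:first}
\sum_{i=1}^{2k}\frac{r_i}{r_1}Z_i+O(\mu_2^2),
\end{equation}
where the divergence-free fields $Z_i$ do not depend on the parameters. They are as follows.
\begin{itemize}
\item $Z_1$ is $\dot a_1=e^{b_1}-1+u$, $\dot b_1=c-2e^{a_1}\avg\varrho$, with $\dot v=0$.
\item $Z_{k+1}$ moves only $v,a_1,b_1$. By the choice of $\kappa'$, it has
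\[
\dot v=-e^{a_1+b_1}\Gamma\big(\kappa+\tfrac12\kappa^2e^{a_1}-2\kappa'\big)=-\tfrac12\kappa^2e^{a_1+b_1}(e^{a_1}-1)\Gamma.
\]
\item For $2\le j\le k$, $Z_j$ is $\dot a_j=e^{b_j}-1$, $\dot b_j=-a_j\avg{1_+}/\bar\chi$, $\dot v=a_jw_je^{b_j}\,\partial_u\int_D1_+/\bar\chi$.
\item For $2\le j\le k$, $Z_{k+j}$ moves only $v,b_j$, and has $\dot b_j=-\avg{1_+(a_1+\lambda_jP)}/\bar\chi$.
\end{itemize}
At $\kappa=0$ the disc is a triangle and $P$ is uniform on $[-E,E]$. Hence
\begin{equation}\label{eq:triangle}
\begin{gathered}
E=\sqrt{v(1+u)},\qquad2\avg\varrho=\frac{1-e^{-E}}E,\qquad2\avg{P1_+}=\frac E2,\\
\Gamma|_{u=0}=\int_0^Ee^{-P}\Big(\frac E2-P\Big)dP=\frac{E^3}{12}+O(E^4).
\end{gathered}
\end{equation}

\subsection{The First Slow Oscillator}

For small $\kappa$ and $u$, the field $Z_1$ has a non-degenerate center in the plane $(a_1,b_1)$.
We average over its orbits. Let $J_1$ be the area of the disc $D_1$ that they bound, and put $\xi=(v,J_1)$.
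By~\eqref{eq:avg}, $Z_{k+1}$ becomes a Hamiltonian field in $\xi$. Up to a non-zero constant, its Hamiltonian is
\[
K_1(\xi,u)=\int_{D_1}e^{a_1+b_1}(e^{a_1}-1)\Gamma\,da_1db_1.
\]

Since $\dot b_1$ has mean zero, $e^{a_1}\avg\varrho$ has mean $c/2$. By~\eqref{eq:balance}, $\avg{1_+}$ has mean $\bar\chi$.
So for $2\le j\le k$, the field $Z_j$ becomes
\[
\dot a_j=e^{b_j}-1,\qquad\dot b_j=-a_j,\qquad\dot\xi=\dot u\,\Xi(\xi,u).
\]
By~\eqref{eq:avg}, $\Xi$ is Hamiltonian in $\xi$ and is the same for all $j$. It vanishes at $\kappa=0$, because then $\int_D1_+=v/2$.
We replace $\xi$ by its image at $u=0$ under the flow $d\xi/du=\Xi$.
This change preserves area, and is the identity if $u=0$ or $\kappa=0$. After it, the fields $Z_j$ leave $\xi$ fixed.

The field $Z_{k+j}$ now moves only $\xi$ and $b_j$, and has $\dot b_j=-(F+\lambda_jG)$.
Here $F(\xi,u)$ and $G(\xi,u)$ are the twofold averages of $a_11_+/\bar\chi$ and $P1_+/\bar\chi$.

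\begin{lemma}\label{lem:base}
For suitable $\sigma,\kappa>0$, the function $K_1(\cdot,0)$ has a non-degenerate extremum.
Let $[\,\cdot\,]$ denote the time average, at $u=0$, over the surrounding orbit of area $v_1$. Then at $v_1=0$,
\begin{equation}\label{eq:inv}
[G_u]\ne0,\qquad[G_u][F_{uu}]\ne[F_u][G_{uu}],\qquad\big([F_u]/[G_u]\big)'\ne0,
\end{equation}
where the prime is the derivative with respect to the area.
\end{lemma}

\begin{proof}
These conditions are open, and $K_1,F,G$ are analytic in $\kappa$. So it suffices to check them at $\kappa=0$.
Write $e^{a_1}=\beta e^{a}$ with $\beta=c/(2\avg\varrho)$. The Hamiltonian of $Z_1$ is then
\[
c(e^a-a)+e^{b_1}-(1-u)b_1.
\]
Integrating along chords of $D_1$ gives $\int_{D_1}(e^a-1)=0$. At $u=0$ it also shows that the factor $e^{b_1}$ in $K_1$ can be replaced by $1$. Thus
\[
K_1(\xi,0)=\Gamma\beta\Big((\beta-1)J_1+\beta\int_{D_1}(e^a-1)^2\Big).
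\]
The quadratic part of the Hamiltonian gives
\[
\int_{D_1}(e^a-1)^2=\frac{J_1^2}{4\pi}\sqrt{\frac{1-u}c}+O(J_1^3).
\]
Since $e^a$ has time average $1$, it also shows that $a$ has time average $-\frac{J_1}{4\pi}\sqrt{(1-u)/c}+O(J_1^2)$.

Substitute $v=(2\sigma s)^2$ and $J_1=4\pi\sigma z$, and use~\eqref{eq:triangle}. Up to a constant factor in $K_1$, we obtain
\begin{gather*}
K_1(\xi,0)=s^3z(z+s-1)+O(\sigma),\qquad G/\sigma=s\sqrt{1+u}+O(\sigma),\\
F/\sigma=-1+s\sqrt{1+u}-z\sqrt{1-u}+O(\sigma).
\end{gather*}
The errors are analytic, so it suffices to check the leading terms.

The point $(s,z)=(\frac35,\frac15)$ is critical for $s^3z(z+s-1)$, with Hessian determinant $s^5(8z-s)>0$.
At $u=0$ we have $G_u=\sigma s/2$, $F_u=\sigma(s+z)/2$ and $G_uF_{uu}-F_uG_{uu}=\sigma^2sz/4$.
This gives the first two conditions in~\eqref{eq:inv}.

The area form is proportional to $d(s^2)\,dz$. So up to a constant factor the flow is
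\[
\dot s=-s^2(2z+s-1),\qquad\dot z=sz(3z+4s-3).
\]
Averaging $\dot s/s^2$ gives $2[z]+[s]=1$. Averaging $3\dot s/s+2\dot z/z$ gives $5[s^2]=3[s]$, that is, $\Var(s)=[s](\frac35-[s])$.
The variance has positive derivative at area zero, so $[s]'<0$ there.
Finally $[F_u]/[G_u]=1+[z]/[s]=\frac12+\frac1{2[s]}$, which gives the third condition.
\end{proof}

\subsection{The Remaining Oscillators}

This subsection is needed only when $k\ge2$.
For $j=2,\dots,k$ in turn, we average over the oscillator $Z_j$. Its Hamiltonian is $a_j^2/2+e^{b_j}-b_j$, and we call its area $J_j$.
These oscillators are uncoupled, so this amounts to an expectation $\mathbb E$ over independent phases.
We are left with a system
\begin{equation}\label{eq:actions}
\sum_{j=1}^k\frac{r_{k+j}}{r_{k+1}}Y_j\qquad\text{in the variables }(\xi,J_2,\dots,J_k).
\end{equation}
The field $Y_1$ is Hamiltonian in $\xi$, with Hamiltonian proportional to $\mathbb EK_1(\xi,u)$.
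For $j\ge2$, the field $Y_j$ is divergence-free and moves only $\xi$ and $J_j$.

For one such oscillator, define $M(J)=J^{-1}\int_{D(J)}(e^b-1)^2$. By Green's theorem and $\int_{D(J)}(e^b-1)=0$,
\[
\oint(e^b-1)\,dt=0,\qquad\oint(e^b-1)^2dt=J,\qquad\oint(e^b-1)^3dt=2JM(J).
\]
Under $Y_j$ we have $\dot J_j=-\mathsf T_j\,\mathbb E[(e^{b_j}-1)(F+\lambda_jG)]$, where $\mathsf T_j$ is the period. Expanding in $w_j$ gives
\begin{equation}\label{eq:Jdot}
\dot J_j=-w_jJ_j\Big(\mathbb E(F_u+\lambda_jG_u)+w_jM(J_j)\,\mathbb E(F_{uu}+\lambda_jG_{uu})+O(w_j^2)\Big),
\end{equation}
with the expectations on the right taken at $w_j=0$.

\begin{lemma}\label{lem:plane}
There is $c_*$ such that $\hat K(y,J)=yJ(M(J)+y-c_*)$ has a non-degenerate extremum with $y,J>0$, at which the time average of $y$ has non-zero derivative with respect to the area.
\end{lemma}

\begin{proof}
The function $M$ is analytic on $[0,\infty)$, with $M(J)=J/(4\pi)+O(J^2)$. It is not linear.
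Indeed, at large energy $h$ the area is of order $h^{3/2}$, while $\int_De^b=J$ gives $M\le\max_De^b=O(h)$.

Near zero, write $JM'(J)=\Upsilon(M(J))$. Then $\Upsilon(0)=0$ and $\Upsilon'(0)=1$.
If $\Upsilon$ were affine, $M$ would be linear. So there are arbitrarily small $J_*>0$ with $\Upsilon''(M(J_*))\ne0$.
Put $y_*=J_*M'(J_*)$ and $c_*=M(J_*)+2y_*$.
The point $(y_*,J_*)$ is critical for $\hat K$. Its Hessian determinant is $y_*(3JM'+2J^2M'')$, which is positive for small $J_*$.

The flow is $\dot J=J(M+2y-c_*)$, $\dot y=-y(M+\Upsilon(M)+y-c_*)$.
Averaging $\dot J/J$ and $\dot y/y$ gives $\avg M=c_*-2\avg y$ and $\avg{\Upsilon(M)}=\avg y$.
If $\avg y'=0$ at area zero, then $\avg M'=\avg{\Upsilon(M)}'=0$ there. But Taylor's formula then gives $\avg{\Upsilon(M)}'=\frac12\Upsilon''\cdot\Var(M)'\ne0$, a contradiction.
\end{proof}

We now average~\eqref{eq:actions} over the orbits of $Y_1$, then over those of the averaged $Y_2$, and so on.
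Let $v_j$ be the area introduced at stage $j$. Let $[\,\cdot\,]_j$ denote $\mathbb E$ followed by the first $j$ of these averages.
By~\eqref{eq:avg}, after stage $j-1$ the field $Y_j$ is Hamiltonian in the plane $(v_{j-1},J_j)$, with Hamiltonian
\[
K_j=\int_0^{v_{j-1}}[\dot J_j]_{j-1}\,dv.
\]

\begin{lemma}\label{lem:ladder}
The constants $w_j,\lambda_j$ can be chosen so that each stage $j=1,\dots,k$ has a non-degenerate center, lying in the region where the earlier averages are defined.
\end{lemma}

\begin{proof}
We show by induction on $j$ that, when $w_{j+1}=\dots=w_k=0$, stages $1,\dots,j$ have such centers and $[\,\cdot\,]_j$ satisfies~\eqref{eq:inv} at $v_j=0$.
The case $j=1$ is Lemma~\ref{lem:base}.

Assume the claim for $j-1$, and write $v=v_{j-1}$. By~\eqref{eq:inv} there are $\lambda_*$ and non-zero numbers $A_0,A_1,A_2$ such that
\begin{gather*}
[G_u]_{j-1}=A_0+O(v),\qquad[F_u+\lambda_*G_u]_{j-1}=2A_1v+O(v^2),\\
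[F_{uu}+\lambda_*G_{uu}]_{j-1}=A_2+O(v).
\end{gather*}
Take $w=w_j$ small, with the sign of $A_1A_2$, and set
\[
\lambda_j=\lambda_*-c_*wA_2/A_0,\qquad v=(wA_2/A_1)\,y.
\]
Since $e^{b_j}-1$ has mean zero, switching on $w$ changes $Y_1,\dots,Y_{j-1}$ and $\mathbb E$ by $O(w^2)$.
So the earlier centers persist, and $[\,\cdot\,]_{j-1}$ changes by $O(w^2)$. By~\eqref{eq:Jdot},
\[
[\dot J_j]_{j-1}=-w^2A_2J_j\big(M(J_j)+2y-c_*+O(w)\big).
\]
Thus $K_j$ is a constant multiple of $\hat K(y,J_j)+O(w)$, with an analytic error.
By Lemma~\ref{lem:plane}, it has a non-degenerate extremum near $(y_*,J_*)$.
There $v$ is positive and $O(w)$, so the earlier averages are defined.

The first two conditions in~\eqref{eq:inv} pass to $[\,\cdot\,]_j$ by continuity. For the third,
\[
\frac{[F_u]_j}{[G_u]_j}=-\lambda_*+\frac{2wA_2}{A_0}\big(\avg y+O(w)\big),
\]
as analytic functions of the area in the plane $(y,J_j)$. By Lemma~\ref{lem:plane}, the derivative is non-zero for small $w$.
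\end{proof}

\subsection{Completing the Construction}

\begin{proof}[Proof of Proposition~\ref{pr:exist}]
After the last averaging we have a planar Hamiltonian field with a non-degenerate center, which is elliptic.
We apply Lemma~\ref{lem:lift} with $\mu_{2k},\mu_{2k-1},\dots,\mu_2$ in turn, and conclude that the family~\eqref{eq:first} is elliptic.
Let $\calU$ be a small neighborhood of its compact set $\mathcal K$.
By Lemma~\ref{lem:open}, used twice, the first averaged family of~\eqref{eq:model} is elliptic on $\calU$ if $\Sigma$ is large and then $L$ is large.

\emph{The sign of $C$.} For the model field $X$ in~\eqref{eq:model}, we have $C=-\frac12\tr((DX)^2)=f_Qg_P+O(\mu_1)$.
We compute the limit of $\oint f_Qg_P\,dt$ over a fast orbit as $L\to\infty$.
Near a crossing of $Q=0$, write the integral as $\int(g_P/|g|)\,f_Q\,dQ$.
The first factor converges uniformly. The measures $f_Q\,dQ$ have bounded mass, and converge weakly to a bounded density plus an atom of mass $\Sigma+O(1)$ at zero.
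The crossings of $P=0$ are treated in the same way, and there the atom does not depend on $\Sigma$.
In the limit, $g_P=0$ for $P<0$ and $f_Q=0$ for $Q<0$.
So if $P_+>0$ is the right turning point, then uniformly on $\calU$,
\[
\lim_{L\to\infty}\oint f_Qg_P\,dt=-\Sigma\,\frac{\kappa e^{a_1-P_+}}{1+\kappa e^{a_1-P_+}}+O(1),
\]
where the last term is bounded independently of $\Sigma$.
We fix $\Sigma$, and then $L$, so large that also $\avg{f_Qg_P}<0$ on the closure of $\calU$.

The function $f_Qg_P-\avg{f_Qg_P}$ is the derivative of a smooth function $h$ along the fast flow.
So for small $\mu_1$, on all fast orbits over $\calU$,
\begin{equation}\label{eq:negative}
C-X\cdot\nabla h\le-c_0<0
\end{equation}
for a constant $c_0$. Such an inequality survives $C^1$-small changes of $X$.
It implies that $C$ has negative mean on every elliptic torus in this region, since $X\cdot\nabla h$ has mean zero there.
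By Lemma~\ref{lem:lift}, the family~\eqref{eq:model} is elliptic in this region, with $\mu_1$ as small as required.

\emph{From the model to games.} For $\eta>0$, put $\ell_j=a_j+\nu_j(a_1+\lambda_jP)$ and
\begin{align*}
\bbp&=(0,\ -LP,\ a_1-P+\log\eta,\ \eta\ell_2+\log\eta,\ \dots,\ \eta\ell_k+\log\eta),\\
\bbq&=(0,\ -LQ,\ b_1+\nu_1Q+\log\eta,\ b_2+\log\eta,\ \dots,\ b_k+\log\eta).
\end{align*}
This makes $(P,a,Q,b)$ affine coordinates on the reduced space of $n\times n$ games. As $\eta\to0$, for $2\le j\le k$,
\begin{align*}
x_1&\to\chi(P),&x_3/\eta&\to\chi(P)e^{a_1-P},&(x_{j+2}/\eta-x_1)/\eta&\to\chi(P)\ell_j,\\
y_1&\to\chi(Q),&y_3/\eta&\to\chi(Q)e^{b_1+\nu_1Q},&y_{j+2}/\eta&\to\chi(Q)e^{b_j},
\end{align*}
uniformly on complex neighborhoods of compact sets.
In~\eqref{eq:model}, replace each of these limits by the expression converging to it, and write constants as multiples of $\sum x_i$ or $\sum y_i$.
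Then $\dot\bbp$ is linear in $\bby$ and $\dot\bbq$ is linear in $\bbx$.
So the new field is RD for an $n\times n$ game $\bbG(\mu)$, which depends analytically on $\mu=(\mu_1,\dots,\mu_{2k})$.
Fix $\eta$ so small that this family is elliptic and satisfies an inequality~\eqref{eq:negative}.

\emph{Positive measure.} By Lemma~\ref{lem:open}, one chart, with parameter map $\mu(\alpha)$, serves for all families $\bbG(\mu)+\bbG'$, where $\bbG'$ ranges over a small closed ball $\mathcal B$ in the space of all $n\times n$ games.
Apply Lemma~\ref{lem:kam} with $\bbG'$ as a further parameter, and put
\[
\calN=\big\{\bbG\big(\mu(\varphi(\omega,\bbG'))\big)+\bbG':\ \omega\in\calF,\ \bbG'\in\mathcal B\big\}.
\]
This set is compact. Each of its games has an elliptic torus in the bounded region where~\eqref{eq:negative} holds.

For each $\bbG'\in\mathcal B$, the set of $\alpha$ with $\bbG(\mu(\alpha))+\bbG'\in\calN$ contains a bi-Lipschitz image of $\calF$, so it has positive measure.
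By Fubini's theorem, there is an $\alpha$ for which the set of such $\bbG'$ has positive measure.
A translate of this set lies in $\calN$, so $\calN$ has positive measure.
\end{proof}

\end{document}
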